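# A short discrete proof that loop percolation on the half-plane has critical intensity 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupu proved that the random walk loop soup on the discrete half-plane percolates exactly when its intensity $\alpha$ exceeds $1/2$, and that loops of bounded diameter then suffice. His proof rests on the theory of conformal loop ensembles and on a strong coupling with the Brownian loop soup. We give a short proof on the lattice that uses neither. It also gives an explicit diameter cutoff, $C\exp(C(\alpha-1/2)^{-2})$.

## 1. Introduction

All paths are nearest-neighbour paths in $\mathbb Z^2$. Distances and diameters are in the sup norm, and $\Lambda_r=[-r,r]^2\cap\mathbb Z^2$. The letters $c,C$ denote positive absolute constants that may change from line to line.

A *loop* is a path $(x_0,\dots,x_n)$ with $n\ge2$ and $x_n=x_0$. Its *root* is $x_0$, and the measure $\mu$ gives it mass $4^{-n}/n$. For $V\subset\mathbb Z^2$, the soup $\mathcal L^V_\alpha$ is the Poisson process of loops contained in $V$ with intensity $\alpha\mu$. Two loops are in the same cluster if they are linked by a chain of loops in which consecutive loops share a vertex. Let $\mathsf H=\mathbb Z\times\{1,2,\dots\}$.

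**Theorem.**

1. *For every $\alpha>1/2$, there is almost surely an infinite cluster among the loops of $\mathcal L^{\mathsf H}_\alpha$ of diameter at most $C\exp\big(C(\alpha-\frac12)^{-2}\big)$.*
2. *Almost surely $\mathcal L^{\mathsf H}_{1/2}$ has no infinite cluster.*

*In particular, the critical intensity is $1/2$.*

### Previous work

With an unspecified cutoff in part 1, this is the main theorem of Lupu [12]. Part 2 is from his earlier paper [11]. The proof of part 1 in [12] combines a block argument with three ingredients:

- the Sheffield–Werner theorem [15] identifying the critical intensity of the Brownian loop soup, which uses SLE and the classification of conformal loop ensembles;
- the strong coupling of random walk and Brownian loop soups due to Lawler and Trujillo Ferreras [8];
- the stability of intersections of Brownian loops under perturbation.

I know of no other proof, and recent work such as [4] still takes the result from [12].

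Chang, Du and Li [5] gave a short proof that the *metric graph* soup, which has additional connections, has threshold $1/2$ on many transient graphs. As they note, their argument fails when the walk is almost surely killed, as it is on $\mathsf H$. It also does not apply to the discrete soup, whose threshold on $\mathbb Z^d$, $d\ge5$, is strictly larger than $1/2$ [4].

### What is new

Our proof uses none of the three ingredients above. They are replaced by one lattice estimate, Proposition 4: for a crossing at scale $N$, the expected mass of pivotal loops is at least $c\sqrt{\log N}$. To my knowledge this estimate and the explicit cutoff are new. The same lemmas give part 2 in a few lines.

Beyond textbook facts on Poisson processes, Gaussian vectors, random walks and Bernoulli percolation, we quote only Donsker's theorem and domination by product measures [10]. We also use Lupu's identity relating loops to the discrete Gaussian free field. This is a finite-dimensional Gaussian computation, valid on any graph, and we prove it in the appendix.

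### The idea

Work at intensity $1/2$, and give the free field a small boundary value $v$ on a set $F$. In terms of loops, this adds excursions from $F$ with intensity of order $v^2$. Lupu's identity also opens some extra edges.

By a sign symmetry, $F$ is then connected to a distant square with probability at least $cv$. On the other hand, for $v^2$ of order $1/\log N$, we show that this probability is at most $Cv^2$ times the expected conductance between $F$ and the true loop cluster of the square. That expected conductance is therefore at least $c/v$. In the plane, a large conductance between two large connected sets forces a large mass of loops meeting both. Russo's formula does the rest.

### Credit for ideas

Conditioning on a cluster inside Russo's formula follows Duminil-Copin and Tassion [7] and, for loop soups, [5]. The comparison of $v$ with $v^2$ is in the spirit of the ghost field of Aizenman and Barsky [1]. Formula (4) is known for metric graphs [14], and Lemma 3(b) is a crude relative of the exact laws in [6, 14]. Weak boundary excursions have been used before to show that clusters stay away from a boundary; see for example [2]. The final block argument is the standard one, as in [12].

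## 2. Two planar estimates

Let $\mathcal E(f)=\sum_{xy}(f(x)-f(y))^2$, the sum being over the unoriented edges of $\mathbb Z^2$. Let $F,Z$ be disjoint nonempty sets with $Z^c$ finite. Their effective conductance is
$$
\operatorname{cond}(F,Z)=\min\{\mathcal E(f): f|_F=1,\ f|_Z=0\}=\sum_{(x_0,\dots,x_n)}4^{1-n}. \tag{1}
$$
The last sum is over paths from $F$ to $Z$, or equivalently from $Z$ to $F$, whose other vertices avoid $F\cup Z$. The second equality is Dirichlet's principle.

Fix an integer $N\ge2$. Call a set *long* if each of its connected components has diameter at least $2N$.

**Lemma 1.** *Let $F,Z$ be as above, and both long.*

*(a) If a vertex of $F$ is adjacent to a vertex of $Z$, then $\operatorname{cond}(F,Z)\ge\frac18\log N$.*

*(b) In all cases,*
$$
\operatorname{cond}(F,Z)\le C\,\mu(\text{loops of diameter}\le N\text{ meeting both }F\text{ and }Z)+C|Z^c|/N^2 .
$$

*Proof.* (a) Let $x\in F$ be adjacent to $Z$. For $1\le k\le N$, the vertices at distance $k$ from $x$ form a cycle with $8k$ edges, and this cycle meets both $F$ and $Z$. By Cauchy–Schwarz, any $f$ admissible in (1) has energy at least $1/(8k)$ on it. Sum over $k$.

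(b) Say that a path *surrounds* $\Lambda_r$ if it stays in $\Lambda_{3r}$ and meets every path from $\Lambda_r$ to $\Lambda_{3r}^c$. We first show that, for all integers $r\ge1$,
$$
\mu(\text{loops rooted at }0\text{ that surround }\Lambda_r)\ge c/r^2. \tag{2}
$$

For $20r^2\le m\le40r^2$, let $q_m(y)$ be the probability that an $m$-step simple random walk from $0$ surrounds $\Lambda_r$ and ends at $y$. Then $\sum_yq_m(y)\ge c$. For large $r$ this follows from Donsker's theorem: the rescaled walk need only stay close to a fixed curve that goes around $[-1,1]^2$ and crosses itself. For each remaining $r$ the probability is positive, since the walk can trace the boundary of $\Lambda_{2r}$ within $18r$ steps.

One such path to $y$, followed by the reversal of another, is a surrounding loop of length $2m$. By Cauchy–Schwarz, these loops have total mass
$$
\frac1{2m}\sum_yq_m(y)^2\ge\frac{c}{m|\Lambda_{3r}|}.
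$$
Summing over $m$ gives (2).

Now put $\rho(x)=d(x,F)+d(x,Z)\ge1$ and $f(x)=d(x,Z)/\rho(x)$. Both distances are 1-Lipschitz, so $|f(x)-f(y)|\le1/\rho(x)$ for adjacent $x,y$. By (1),
$$
\operatorname{cond}(F,Z)\le4\sum_{x\notin Z}\rho(x)^{-2}.
$$
The vertices with $\rho(x)>N/6$ contribute at most $C|Z^c|/N^2$.

Suppose $r=\rho(x)\le N/6$. Since $F$ and $Z$ are long, each contains a path from $x+\Lambda_r$ to the complement of $x+\Lambda_{3r}$. By (2), the loops rooted at $x$ that meet both sets and have diameter at most $N$ have mass at least $c\rho(x)^{-2}$. Loops with different roots are distinct, so summing over $x$ proves (b). ∎

## 3. The enhanced soup

Fix $v\in(0,1]$ and disjoint finite sets $V,S\subset\mathbb Z^2$. An *excursion* is a path $(x_0,\dots,x_n)$, $n\ge1$, with both endpoints in $S$ and all other vertices in $V$. The *enhanced soup on $(V,S)$* consists of the following, sampled independently:

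- the loops $\mathcal L^V_{1/2}$;
- a Poisson process of excursions, in which each $n$-step excursion has intensity $\frac{v^2}2\,4^{1-n}$;
- an exponential holding time of rate 4 for each visit of a loop or excursion to a vertex of $V$ (an $n$-step loop makes $n$ visits);
- a Gamma variable $g_x$ of shape $1/2$ and rate 4 for each $x\in V$;
- an exponential variable $\xi_e$ of rate 1 for each edge $e$.

For $x\in V$, let $\ell_x$ be $g_x$ plus all holding times at $x$. Set $\ell_x=v^2/2$ on $S$, and $\ell_x=0$ elsewhere. An edge $xy$ is *open* if a loop or excursion traverses it, or if $\xi_{xy}<2\sqrt{\ell_x\ell_y}$. We write $\leftrightarrow$ for connection by open edges.

Open edges have both ends in $V\cup S$. The construction is monotone: enlarging $V$ or $S$, while keeping them disjoint, adds trajectories and increases $\ell$, so it can only open more edges.

The *free field* $\varphi$ on $(V,S)$ equals $v$ on $S$, vanishes outside $V\cup S$, and has density proportional to $e^{-\mathcal E(\varphi)/2}$ on $\mathbb R^V$. It is Gaussian. Its mean at $x\in V$ is $v$ times the probability that the walk from $x$ exits $V$ at a point of $S$. Its covariance at $x,y$ is $\frac14$ times the expected number of visits to $y$ before that exit.

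**Lemma 2** (Lupu [11]; with boundary values, see [3, 13]). *The set of open edges has the following law. Sample $\varphi$. Then, independently for each edge $xy$, declare it closed with probability $\exp(-\varphi_x\varphi_y-|\varphi_x\varphi_y|)$ and open otherwise.*

The proof is in the appendix.

Consider the unnormalised joint density of $\varphi$ and the open edges in Lemma 2. A closed edge $xy$ contributes the factor $e^{-(|\varphi_x|+|\varphi_y|)^2/2}$. An open edge contributes $0$ unless $\varphi_x\varphi_y>0$, in which case its factor depends only on $|\varphi_x|$ and $|\varphi_y|$. Hence:

> **Flip symmetry.** The sign of $\varphi$ is constant on each open component. Changing the sign on any union of open components preserves the unnormalised density.

**Lemma 3.**

*(a) For nonempty $A\subset V$, we have $\mathbb P(S\leftrightarrow A)\ge\mathbb E\big[\operatorname{sgn}\sum_{x\in A}\varphi_x\big]$.*

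*(b) Let $F,Z$ be as in (1), and let $V=(F\cup Z)^c$. In the enhanced soup on $(V,F)$, let $\Gamma\supset F$ be the set of vertices connected to $F$. Then*
$$
\mathbb P\big(\operatorname{cond}(\Gamma,Z)\ge v^{-2}\big)\le6v^2\operatorname{cond}(F,Z). \tag{3}
$$

*Proof.* (a) Flip all components that do not meet $S$. On the event $S\not\leftrightarrow A$, this negates $\sum_A\varphi_x$. So that event contributes zero to the expectation.

(b) Let $Z'$ be the finite set of vertices of $Z$ with a neighbour outside $Z$. Write $\mathbb P'$ for the enhanced soup on $(V,F\cup Z')$. We claim that
$$
\mathbb P'(F\not\leftrightarrow Z')=\exp\big(-2v^2\operatorname{cond}(F,Z)\big). \tag{4}
$$

Flip the components that meet $F$. This maps the configurations with $F\not\leftrightarrow Z'$ bijectively onto *all* configurations of nonzero density with boundary values $-v$ on $F$ and $v$ on $Z'$. So the probability equals $I_-/I_+$, where $I_\pm=\int_{\mathbb R^V}e^{-\mathcal E(\varphi)/2}d\varphi$ with boundary values $\pm v$ on $F$ and $v$ on $Z'$.

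Edges inside $Z$ contribute the same factor to both integrals and may be dropped. The two energies then have the same quadratic part. Their minima are $(2v)^2\operatorname{cond}(F,Z)$ for $I_-$ and $0$ for $I_+$. This proves (4).

The soup on $(V,F\cup Z')$ contains the soup on $(V,F)$, and the excursions starting in $Z'$ are independent of the latter. Given $\Gamma$, those that visit $\Gamma$ have total intensity $\frac{v^2}2\operatorname{cond}(\Gamma,Z)$. To see this, cut each at its first visit to $\Gamma$ and use (1); what remains is a walk stopped on leaving $V$, which has total mass one. Any such excursion connects $F$ to $Z'$. Therefore
$$
(1-e^{-1/2})\,\mathbb P\big(\operatorname{cond}(\Gamma,Z)\ge v^{-2}\big)\le\mathbb P'(F\leftrightarrow Z')\le2v^2\operatorname{cond}(F,Z).
$$
Since $2/(1-e^{-1/2})<6$, this gives (3). ∎

From now on $N\ge e^8$ and
$$
v^2=8/\log N .
$$
With this choice, Lemma 1(a) shows that the event in (3) occurs whenever $\Gamma$ and $Z$ are long and adjacent.

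## 4. The mass of pivotal loops

The *loop cluster* of a set $A$ is the set of vertices reachable from $A$ along edges traversed by loops; it contains $A$. In $\mathcal L_\alpha^V$, the event that this cluster equals a given set $K$ depends only on the loops meeting $K$, and on that event they all lie in $K$. So, conditionally on that event, the other loops form a soup $\mathcal L_\alpha^{V\setminus K}$.

Define the following subsets of $\mathbb Z^2$:
$$
A=(-11N,0)+\Lambda_N,\qquad B=(11N,0)+\Lambda_N,
$$
$$
T=[-13N,13N]\times[-2N,2N],\qquad D=T+\Lambda_{3N}=[-16N,16N]\times[-5N,5N].
$$

**Proposition 4.** *There is an absolute constant $N_0$ such that the following holds for $N\ge N_0$. Let $K$ be a connected set with $B\subset K\subset D\setminus A$, and let $Q$ be the loop cluster of $A$ in $\mathcal L_{1/2}^{D\setminus K}$. Then*
$$
\mathbb E\,\mu(\text{loops in }D\text{ meeting both }Q\text{ and }K)\ge c\sqrt{\log N}.
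$$

*Proof.* Let $F$ be the union of the components of $K\cap(T+\Lambda_{2N})$ that meet $T$. Each of them either equals $K$ or reaches distance $2N$ from $T$, so $F$ is long. The random set $Z=Q\cup D^c$ is also long, and is disjoint from $F$.

Put $V=D\setminus K$, and extend the given loops to an enhanced soup on $(V,F)$. We bound $\mathbb P(F\leftrightarrow A)$ from both sides.

*Lower bound.* Let $X$ be the average of $\varphi$ over $A$. By Donsker's theorem, a walk from any point of $A$ reaches $B$ before leaving $T$ with probability at least $c$. When it does, it exits $V$ at a point of $K\cap T\subset F$. Hence $\mathbb EX\ge cv$.

The expected exit time from $D$ is at most $CN^2$, so $\operatorname{Var}X\le CN^2/|A|\le C$. Since $X$ is Gaussian and $v\le 1$, Lemma 3(a) gives
$$
\mathbb P(F\leftrightarrow A)\ge\mathbb E[\operatorname{sgn}X]\ge cv. \tag{5}
$$

*Upper bound.* Condition on $Q$. The excursions are independent of $Q$. Cutting them at their first visit to $Q$ and using (1), we see that those visiting $Q$ have total intensity at most $\frac{v^2}2\operatorname{cond}(F,Z)$.

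Discard all loops and excursions that meet $Q$. What remains is an enhanced soup on $(V\setminus Q,F)$. Since $V\setminus Q\subset(F\cup Z)^c$, we may extend it to an enhanced soup on $((F\cup Z)^c,F)$. Let $\Gamma$ be the set of vertices connected to $F$ in this last soup. It is long because $F$ is.

Suppose that, in the original soup, $F\leftrightarrow A$ and no excursion visits $Q$. Then every discarded trajectory lies inside $Q$, so discarding does not affect edges with both ends outside $Q$. Take an open path from $F$ to $A\subset Q$ and stop it just before it first enters $Q$. The stopped path lies in $\Gamma$. Thus $\Gamma$ is adjacent to $Z$, and the event in (3) occurs. Consequently
$$
\mathbb P(F\leftrightarrow A\mid Q)\le\big(\tfrac12+6\big)v^2\operatorname{cond}(F,Z). \tag{6}
$$

*Conclusion.* By (5) and (6),
$$
\mathbb E\operatorname{cond}(F,Z)\ge c/v\ge c\sqrt{\log N}.
$$
A loop of diameter at most $N$ that meets $F$ lies in $D$. If it also meets $Z$, it must therefore meet $Q$. Since $F\subset K$ and $|Z^c|\le CN^2$, Lemma 1(b) bounds the expectation in the proposition below by $c\sqrt{\log N}-C$. Take $N_0$ large. ∎

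## 5. Proof of the theorem

### Crossing a rectangle

Let $N\ge N_0$. Let $G$ be the event that the loop cluster of $B$ in $\mathcal L_\alpha^D$ meets $A$, and put $p(\alpha)=\mathbb P(G^c)$.

On $G^c$, adding one loop produces $G$ exactly when that loop meets the loop clusters of both $A$ and $B$. The loops in $D$ have finite total mass, so Russo's formula for Poisson processes gives
$$
-p'(\alpha)=\mathbb E\big[\mu(\text{loops in }D\text{ meeting both clusters});\,G^c\big].
$$

Let $\alpha\ge1/2$, and condition on the loop cluster of $B$ being a given set $K$ disjoint from $A$. The loops in $D\setminus K$ form a soup of intensity $\alpha$, which contains one of intensity $1/2$. Proposition 4 therefore gives $-p'(\alpha)\ge c\sqrt{\log N}\,p(\alpha)$. Integrating,
$$
p(\alpha)\le\exp\big(-c(\alpha-\tfrac12)\sqrt{\log N}\big). \tag{7}
$$

### Part 1

Regard $\mathcal L_\alpha^{\mathsf H}$ as a subset of $\mathcal L_\alpha^{\mathbb Z^2}$. Call $u\in\mathbb Z^2$ *good* if the translates by $5Nu$ of both $G$ and its rotation by $90^\circ$ occur. A good site thus has a horizontal path and a vertical path, each made of edges traversed by loops.

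The horizontal path of $u$ crosses the squares $5Nw+\Lambda_{5N}$, for $w\in\{u,u\pm e_1\}$, from left to right. Its vertical path crosses those with $w\in\{u,u\pm e_2\}$ from bottom to top. Two such crossings of the same square share a vertex. So all the paths belonging to a connected set of good sites lie in one cluster.

Whether $u$ is good depends only on the loops contained in $5Nu+\Lambda_{16N}$. These loops have diameter at most $32N$, and they lie in $\mathsf H$ when $u_2\ge4$. In particular, sets of sites at distance at least 7 from each other are independent.

Fix $p_0<1$ such that independent site percolation with parameter $p_0$ almost surely has an infinite cluster in a half-plane. By Liggett, Schonmann and Stacey [10], there is $\delta>0$ such that any site percolation with the above range of dependence and with marginals at least $1-\delta$ dominates this independent percolation.

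A site is good with probability at least $1-2p(\alpha)$. By (7), we have $2p(\alpha)\le\delta$ for some $N\ge N_0$ with $N\le C\exp(C(\alpha-\frac12)^{-2})$. For this $N$, there is almost surely an infinite connected set of good sites in $\{u_2\ge4\}$. It yields an infinite cluster of loops in $\mathsf H$, all of diameter at most $32N$. ∎

### Part 2

Let $o=(0,0)$ and $x=(0,1)$. Let $\theta$ be the probability that the loop cluster of $x$ in $\mathcal L_{1/2}^{\mathsf H}$ is infinite.

Given $N$, take $V=\mathsf H\cap\Lambda_R$ with $R$ so large that the loop cluster of $x$ in $\mathcal L^V_{1/2}$ has diameter at least $2N$ with probability at least $\theta/2$. Put $F=\{o\}$ and $Z=(V\cup F)^c$. Then $Z$ is long, $o$ is adjacent to $Z$, and $\operatorname{cond}(F,Z)\le4$.

Consider the enhanced soup on $(V,F)$. The event $\xi_{ox}<v\sqrt{2g_x}$ is independent of the loops, has probability at least $cv$, and makes the edge $ox$ open. So, with probability at least $cv\theta$, the set $\Gamma$ of Lemma 3(b) is long and adjacent to $Z$. By (3),
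$$
cv\theta\le24v^2 .
$$
Letting $N\to\infty$, so that $v\to0$, gives $\theta=0$.

Finally, let $y\in\mathsf H$. Adding to the soup one fixed loop in $\mathsf H$ through $x$ and $y$ gives a law that is absolutely continuous with respect to the original one. So the loop cluster of $y$ is also almost surely finite. A finite set contains only finitely many loops of the soup, and part 2 follows. ∎

## Appendix. Proof of Lemma 2

This is Le Jan's computation [9] with some edges deleted. A direct proof for zero boundary values is also given in [11].

Fix a finite set $E$ of edges and $k\in[0,\infty)^V$. Let $U_E$ be the event that no loop or excursion traverses an edge of $E$. Let $M=\operatorname{diag}(4+k_x)_{x\in V}$. In the lattice with $E$ deleted, let $J$ be the adjacency matrix of $V$, let $s_x$ be the number of edges from $x\in V$ to $S$, and let $m$ be the number of edges inside $S$. The matrix $M-J$ is positive definite because $V$ is finite.

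A holding time at $x$ has Laplace transform $4/(4+k_x)$, and the Laplace transform of $g_x$ is the square root of this. Below, $\propto$ hides factors that depend on neither $E$ nor $k$. The exponential formula for Poisson processes gives
$$
\begin{aligned}
\mathbb E\big[e^{-\sum_Vk_x\ell_x};U_E\big]
&\propto(\det M)^{-1/2}\exp\Big(\sum_{n\ge1}\frac{\operatorname{tr}\big((M^{-1}J)^n\big)}{2n}+v^2m+\frac{v^2}2\,s\cdot(M-J)^{-1}s\Big)\\
&=\det(M-J)^{-1/2}\exp\Big(v^2m+\frac{v^2}2\,s\cdot(M-J)^{-1}s\Big)\\
&\propto\int_{\mathbb R^V}\exp\Big(-\frac12\sum_{x\in V}(4+k_x)\varphi_x^2+\sum_{xy\notin E}\varphi_x\varphi_y\Big)\,d\varphi\\
&\propto\mathbb E\Big[e^{-\sum_Vk_x\varphi_x^2/2}\prod_{xy\in E}e^{-\varphi_x\varphi_y}\Big].
\end{aligned}
$$
The three terms in the first exponential come from the loops, the one-step excursions and the longer excursions. Taking $E=\emptyset$ and $k=0$ shows that the first and last expressions are equal.

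Outside $V$ we have $\ell=\varphi^2/2$ by definition. By uniqueness of Laplace transforms, every bounded measurable $h$ therefore satisfies
$$
\mathbb E[h(\ell);U_E]=\mathbb E\Big[h(\varphi^2/2)\prod_{xy\in E}e^{-\varphi_x\varphi_y}\Big].
$$
Take $h(\ell)=\prod_{xy\in E}e^{-2\sqrt{\ell_x\ell_y}}$, which is the conditional probability that the variables $\xi$ open no edge of $E$. We obtain
$$
\mathbb P(\text{all edges of }E\text{ are closed})=\mathbb E\prod_{xy\in E}e^{-\varphi_x\varphi_y-|\varphi_x\varphi_y|}.
$$
By inclusion–exclusion, these probabilities determine the law of the open edges. ∎
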